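# The sharp constant for adaptive confidence intervals under shape constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Low and Xia showed that a single confidence interval for the value of a monotone or convex function can have expected length within a constant factor of the best possible at every function. Their factors exceed 9 at every confidence level $1-\alpha$. The smallest possible factor $\kappa_\alpha$ is shown here to tend to one as $\alpha\to0$. Throughout $0<\alpha\le 1/2$, the excess $\kappa_\alpha-1$ has exact order $(\log\frac1\alpha)^{-2/3}$ for monotone functions and $(\log\frac1\alpha)^{-4/5}$ for convex functions. In both cases the leading coefficient is identified as the product of a Gaussian channel capacity and a variational constant.

## 1. Introduction

A nonparametric confidence interval must be valid over a whole class of functions, yet one would like its length to be governed by the one function that generated the data. Over smoothness classes these demands conflict [Low (1997), Cai and Low (2004)]. Under shape constraints they can be reconciled, and this paper asks at what cost.

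Suppose that we observe
$$dY(t)=f(t)\,dt+n^{-1/2}\,dW(t),\qquad -\tfrac12\le t\le\tfrac12,$$
where $f$ lies in a class $F$, either the nondecreasing functions $F_m$ or the convex functions $F_c$. Let $\mathcal I_\alpha(F)$ be the set of confidence intervals that cover $f(0)$ with probability at least $1-\alpha$ for all $f\in F$, and let $L(\mathrm{CI})$ denote length. The benchmark at $f$ and the price of adapting to all $f$ at once are
$$L^*_\alpha(f)=\inf_{\mathrm{CI}\in\mathcal I_\alpha(F)}E_fL(\mathrm{CI}),\qquad 
\kappa_\alpha(F)=\inf_{\mathrm{CI}\in\mathcal I_\alpha(F)}\ \sup_{f\in F}\frac{E_fL(\mathrm{CI})}{L^*_\alpha(f)} .$$

The main result of Cai, Low and Xia (2013) is that $\kappa_\alpha(F)$ is bounded for $\alpha\le0.2$. At $\alpha=0.05$ their bounds are $14.40$ for $F_m$ and $24$ for $F_c$. The bounds stay above $9.9$ and $12.3$ however small $\alpha$ is.

Armstrong and Kolesár (2018), building on Pratt (1961), later computed the benchmark exactly for confidence sets. Their optimal set depends on $f$. Cai, Chen and Zhu (2023) obtained adaptation within a constant factor for the minimizer and the minimum of a convex function. Kwon and Kwon (2020) and Deng, Han and Sen (2020) study rates of adaptation and pivotal limits. Sharp constants are known for simultaneous bands at smooth functions [Dümbgen (2003)], where a factor $\log n$ is paid. To our knowledge the size of $\kappa_\alpha$ has remained open.

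With $z_\alpha=\Phi^{-1}(1-\alpha)$, we prove that as $\alpha\to0$,
$$\kappa_\alpha(F_m)=1+\frac{\gamma_1K_1+o(1)}{z_\alpha^{4/3}},\qquad 
\kappa_\alpha(F_c)=1+\frac{\gamma_2K_2+o(1)}{z_\alpha^{8/5}}.\tag{1}$$
Here $\gamma_1,\gamma_2$ are channel capacities and $K_1,K_2$ are variational constants, with $K_1=1.077\ldots$. The result holds for every $n$ and needs no assumption on $f$ beyond its shape.

The second term has a simple source. To exclude a false value of $f(0)$, a statistician who knew $f$ would use one linear statistic. When $f$ is unknown, the kernel of this statistic is uncertain up to fine perturbations that preserve the shape, and the error probability must be shared among them. The logarithm of their effective number is a capacity, of order $z_\alpha^{2/3}$ or $z_\alpha^{2/5}$, and it is added to the threshold $z_\alpha^2/2$.

Section 2 evaluates the benchmark and states the lower bound. Section 3 constructs an interval that attains it. Section 4 discusses the scope of the results, and Section 5 contains the proofs.

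## 2. Benchmark and lower bound on the price of adaptation

Put $r=1$ for $F_m$ and $r=2$ for $F_c$, so that $F$ is described by $f^{(r)}\ge0$ in the sense of distributions. Write
$$p=\frac2{2r+1},\qquad z=z_\alpha,\qquad Y(k)=\int k\,dY,\qquad W(k)=\int k\,dW .$$
Norms and inner products are those of $L_2$, and $Z$ denotes a standard normal variable. The constants $c,C>0$ may change from line to line. Convex functions are taken to be continuous at the endpoints.

Since $F$ is a cone, $\kappa_\alpha$ does not depend on $n$, and we set $n=1$. The dilation $f\mapsto\lambda^{1/2}f(\lambda\,\cdot)$ preserves shape and distances, so the problem is the same on every interval $[-R,R]$.

### 2.1. The benchmark

Define
$$d_f(\theta)=\inf\{\|g-f\|:g\in F,\ g(0)=\theta\},\qquad \omega_\pm(s)=\sup\{a:d_f(f(0)\pm a)\le s\},$$
and let $w=\omega_++\omega_-$. The function $d_f$ is convex. The one-sided local moduli $\omega_\pm$ are concave and nondecreasing.

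Call $k\in L_2$ *valid* if $\langle k,g-g(0)\rangle\le0$ for all $g\in F$. The estimator $Y(k)/\int k$ then has a bias of known sign. As in Donoho (1994) and Dümbgen (2003), the best valid kernels come from least favorable functions.

**Lemma 1.** *Let $f\in F$ and $a=|\theta-f(0)|>0$. There are $g\in F$ with $g(0)=\theta$ and an interval $J=[-b',b]\ni0$ such that $k=f-g$ vanishes off $J$ and one of the following holds.*

*(a) $r=1$. On $J$, $g=\theta$ a.e. and $k$ has the sign of $f(0)-\theta$. Also $b'=0$ if $\theta>f(0)$, and $b=0$ otherwise.*

*(b) $r=2$ and $\theta>f(0)$. On $J$, $g$ is affine and $k\le0$. Also $\int tk=0$, and consequently $b/2\le b'\le 2b$.*

*(c) $r=2$ and $\theta<f(0)$. On each half $[-b',0]$ and $[0,b]$, $g$ is affine, $\int tk=0$, and $k\le0$ at the outer endpoint.*

*These properties imply that $k$ is valid, as is each half in case (c), that $\langle k,g-\theta\rangle=0$, and that $d_f(\theta)=\|k\|$. Moreover $\int k$ has the sign of $f(0)-\theta$, and $m=|\int k|$ satisfies*
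$$am\ge\|k\|^2,\qquad |k(t)|\le12\min(a,\,m/|t|).\tag{2}$$

We call $k$ the kernel of $f$ at $\theta$. For each $s>0$ there are two kernels $k_\pm$ of norm $s$, one on each side of $f(0)$. Their parameters are written $a_\pm=\omega_\pm(s)$, $m_\pm$ and $J_\pm$.

For $\mathrm{CI}\in\mathcal I_\alpha(F)$, the Neyman–Pearson lemma gives
$$P_f(\theta\in \mathrm{CI})\ge\Phi(z-d_f(\theta)).\tag{3}$$
Integration over $\theta$ gives Pratt's bound
$$L^*_\alpha(f)\ge\Lambda(f):=\int\Phi(z-d_f(\theta))\,d\theta=E[w(z-Z);\,Z\le z].$$
Monotonicity and concavity of $w$ give $w(z)/2\le\Lambda(f)\le(1+1/z)w(z)$. The confidence set attaining $\Lambda(f)$ need not be an interval, but this makes little difference.

**Proposition 1.** *For large $z$ and all $f\in F$, $L^*_\alpha(f)\le(1+Cz^{-2}\log z)\Lambda(f)$.*

### 2.2. The lower bound

Let $P_h$ be the law of $Y$ under drift $h$, and let $P_\pi$ be its mixture under a prior $\pi$. The capacity of a set $\mathcal A\subset L_2$ is
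$$\operatorname{Cap}\mathcal A=\sup_\pi\int \mathrm{KL}(P_h\|P_\pi)\,d\pi(h),$$
where the supremum is over finitely supported priors on $\mathcal A$.

Let $Q(c,T)$ consist of the functions $u$ on $\mathbb R$ that vanish outside $[0,T]$ and satisfy $u^{(r)}\ge-c$. These are the local perturbations that preserve the shape of $ct^r/r!$. Put $\Gamma(x)=\operatorname{Cap}Q(1,x)$. By dilation, $\operatorname{Cap}Q(c,T)=\Gamma(c^pT)$. Placing perturbations side by side shows that $\Gamma$ is superadditive, so we may define
$$\gamma_r=\lim_{x\to\infty}\frac{\Gamma(x)}x=\sup_{x>0}\frac{\Gamma(x)}x .$$

For $f\in C^r[-R,R]$ with $f^{(r)}>0$, take the two kernels of norm one and set
$$\mathcal R(f)=\frac1{a_++a_-}\sum_\pm\frac1{m_\pm}\int_{J_\pm}(f^{(r)})^p,\qquad K_r=\sup_f\mathcal R(f).$$
The functional $\mathcal R$ is dilation invariant, so $K_r$ does not depend on $R$.

**Theorem 1.** *We have*
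$$\liminf_{\alpha\to0}z^{2-p}(\kappa_\alpha(F)-1)\ge\gamma_rK_r.$$
*Moreover, $\inf_{\alpha_0\le\alpha\le1/2}\kappa_\alpha(F)>1$ for every $\alpha_0\in(0,1/2]$.*

### 2.3. Values of the constants

**Proposition 2.** *The constants $\gamma_r$ and $K_r$ are positive and finite. If $x_0=1.324\ldots$ is the root of $\tan x=3x$ in $(0,\pi/2)$, then*
$$K_1=\frac13\Big(\frac{4x_0}{\sin^3x_0}\Big)^{2/3}=1.077\ldots,\qquad 0.23<\gamma_1\le\frac32 .$$

For comparison, an increasing linear function on a long interval has $\mathcal R=2\cdot3^{-2/3}=0.961\ldots$. It is therefore not the hardest monotone shape.

## 3. Confidence procedure

### 3.1. Construction

In this section $z$ exceeds a large absolute constant. For a valid $h$ put
$$e_h(\theta)=\exp\Big\{Y(h)-\theta\int h-\tfrac12\|h\|^2\Big\}.$$
Then $E_fe_h(f(0))\le1$ for all $f\in F$. We invert a mixture of these ratios, a method that goes back to Robbins (1970); see also Grünwald, de Heide and Koolen (2024). The mixing distribution is chosen in two steps, the first for the shape of the kernel and the second for its scale.

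**Lemma 2.** *Consider the monotone ($r=1$) or convex ($r=2$) functions on a fixed subinterval of $[0,\infty)$ that satisfy $|h(t)|\le\min(a,m/t)$. For every $\rho>0$ they can be covered by at most $\exp\{C(\sqrt{am}/\rho)^{1/r}\}$ balls of radius $\rho$. Their capacity is at most $C(am)^{p/2}$.*

**Shape.** Let $\mathcal O$ be the collection of all kernels from Lemma 1 on $[-1,1]$, each with its parameters, for which $a\le z^4$ and $z/2\le\|k\|\le2z$. By (2) and the Cauchy–Schwarz inequality, $z^{-2}/4\le m\le3z$ and $a\ge z/12$.

Put $\tau=z^{-20}$. Sort $\mathcal O$ into *groups* according to the side, the integer $\lceil a\rceil$, and the values of $m,b,b'$ rounded down to multiples of $\tau$. There are at most $z^C$ groups. Within a group $am$ varies by at most a factor 2, and we let $D$ be the supremum of $(am)^{1/(2r+2)}$ over the group.

The part of a kernel beyond the rounded endpoints has norm at most one. By (2) and Lemma 2, each group therefore splits into at most $e^{CD}$ *cells* of diameter at most $D$.

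Trim each kernel by setting $k^\circ(t)=k((1+z^{-10})t)$ and deleting any half whose rounded length is below $z^{-10}$. For each cell $\mathcal C$, choose a finite 1-net $\mathcal B\subset\{k^\circ:k\in\mathcal C\}$ and a prior $\pi_{\mathcal B}$ that attains the capacity of $\mathcal B$. Let $\Pi$ be the law obtained by drawing a group uniformly, then one of its cells uniformly, and then a kernel from $\pi_{\mathcal B}$. For $j\ge1$ put
$$M_j(\theta)=\int e_{h_j}(\theta)\,d\Pi(h),\qquad h_j(t)=2^{j/2}h(2^jt).$$

**Scale.** We adapt the selection rule of Cai, Low and Xia, and use it only to center the weights on the scales. Let $\chi$ vanish outside $1<|t|\le2$. On that set let it equal $\operatorname{sign}t$ if $r=1$, and $\operatorname{sign}(|t|-\frac32)$ if $r=2$. Set
$$\xi_j=2^{(j-1)/2}\,Y(\chi(2^j\cdot)),\qquad \hat\jmath=\min\{j\ge2:\xi_j\le3z\}.$$
The confidence interval is
$$\mathrm{CI}_*=\Big\{\theta:\ \sum_{j\ge1}\frac{M_j(\theta)}{(1+|j-\hat\jmath|)^2}<\frac{800}\alpha\Big\}.\tag{4}$$
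The sum is convex in $\theta$, so (4) is an interval, possibly empty.

### 3.2. Analysis of the confidence interval

The first of the next two lemmas shows that the unknown scale costs almost nothing. The second measures the cost of the unknown shape.

**Lemma 3.** *For each $f\in F$ there is $j_*\ge2$ such that $cz2^{j_*/2}\le w(z)\le Cz2^{j_*/2}$ and*
$$P_f(|\hat\jmath-j_*|\ge12+y)\le\alpha^{2+y}\qquad(y\ge0).$$

**Lemma 4.** *Let $f\in F$ on $[-1,1]$, and suppose its two kernels of norm $s$ belong to $\mathcal O$, with cells $\mathcal C_\pm$. Then, as $z\to\infty$, uniformly in $f$ and $s$,*
$$\sum_\pm\frac{\operatorname{Cap}\mathcal C_\pm}{m_\pm}\le(\gamma_rK_r+o(1))\,s^{p-2}(a_++a_-).$$

**Theorem 2.** *For all sufficiently small $\alpha$, $\mathrm{CI}_*\in\mathcal I_\alpha(F)$. As $\alpha\to0$, uniformly over $f\in F$,*
$$E_fL(\mathrm{CI}_*)\le\big\{1+(\gamma_rK_r+o(1))z^{p-2}\big\}\Lambda(f).$$

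Since $\Lambda\le L^*_\alpha$, this matches Theorem 1.

**Corollary 1.** *The expansions (1) hold. Moreover, there are absolute constants $c,C>0$ such that for all $0<\alpha\le1/2$,*
$$1+c\big(\log\tfrac1\alpha\big)^{-2r/(2r+1)}\le\kappa_\alpha(F)\le1+C\big(\log\tfrac1\alpha\big)^{-2r/(2r+1)} .$$

## 4. Discussion

Adaptation to every function has a positive cost at each level $\alpha\le1/2$, but the cost vanishes at high confidence. Because Theorem 2 is stated in terms of $\Lambda(f)$, the interval $\mathrm{CI}_*$ is asymptotically as short as any valid confidence set, even one designed for the true $f$.

The constants in Corollary 1 are not explicit, so we claim no numerical improvement at a particular level such as $\alpha=0.05$. The interval (4) is designed to identify the optimum, and is much harder to compute than the intervals of Cai, Low and Xia. We do not have closed forms for $\gamma_1$, $\gamma_2$ or $K_2$.

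## 5. Proofs

We use the following standard facts. For (C1) and (C2) see Gallager (1968) and Kemperman (1974). For (C3) see Yang and Barron (1999).

- **(C1)** A finite set $\mathcal A$ has a prior $\pi$ attaining its capacity. It satisfies $\mathrm{KL}(P_h\|P_\pi)\le\operatorname{Cap}\mathcal A$ for all $h\in\mathcal A$, with equality on the support of $\pi$.
- **(C2)** Capacity is translation invariant and is not increased by linear contractions. For an orthogonal decomposition of $L_2$ it is at most the sum of the capacities of the projections, with equality for product sets.
- **(C3)** A ball of radius $\rho$ has capacity at most $\rho^2/2$. A union of $N$ sets has capacity at most $\log N$ plus the largest of their capacities.

Together (C2) and (C3) give one more fact.

- **(C4)** If to each member of a set we add a vector of norm $O(z)$ from a fixed two-dimensional space, the capacity changes by $O(\log z)$.

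We also use Gaussian concentration. A $D$-Lipschitz function of a standard normal vector exceeds its mean by $Dx$ with probability at most $e^{-x^2/2}$.

### 5.1. Proof of Lemma 1

*Construction.* In case (a) with $\theta>f(0)$, replace $f$ by $\max(f,\theta)$ on $t\ge0$. The other side is symmetric.

In case (b), choose $\sigma$ by continuity so that $\int t(\theta+\sigma t-f)_+=0$, and let $g=\max(f,\theta+\sigma t)$. The region under $|k|$ is a planar convex body whose centroid lies on the vertical axis. A centroid lies in the middle third of every width, so $b/2\le b'\le2b$.

In case (c), let $\sigma_0$ be the minimum of $(f(t)-\theta)/t$ on $(0,R]$. By convexity this ratio increases strictly to the right of its last minimizer. Hence $b(\sigma)=\max\{t:f(t)\le\theta+\sigma t\}$ is continuous for $\sigma\ge\sigma_0$. The integral $\int_0^{b(\sigma)}t(f-\theta-\sigma t)$ is positive at $\sigma_0$ and tends to $-\infty$, so it vanishes at some $\sigma$. Put $g=\theta+\sigma t$ on $[0,b(\sigma)]$ and $g=f$ beyond, and do the same on the left. The result is convex, because $\sigma\ge f'(0+)$ and the left slope is at most $f'(0-)$.

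*Validity.* This is clear in (a), and is Jensen's inequality in (b). In (c), the convex function $k$ is positive and decreasing on $[0,t_0)$ and nonpositive on $[t_0,b]$, for some $t_0$. If $h$ is convex with $h(0)=0$, then $h(t)/t$ is nondecreasing, so
$$\int_0^bkh=\int_0^btk(t)\Big(\frac{h(t)}t-\frac{h(t_0)}{t_0}\Big)dt\le0 .$$

In all three cases $\langle k,g-\theta\rangle=0$, that is, $\langle k,f-\theta\rangle=\|k\|^2$. Thus $k$ is the projection of $f-\theta$ on the closed convex cone of valid kernels. Any $g'\in F$ with $g'(0)=\theta$ has $\langle k,f-g'\rangle\ge\|k\|^2$, so $d_f(\theta)=\|k\|$. Validity applied to $f$ gives $(f(0)-\theta)\int k\ge\|k\|^2$.

*The envelope.* In (a) it follows from monotonicity. In (b), concavity gives $|k|\le3a$ and $m\ge|J|\max|k|/2$. In (c), both halves have nonnegative integrals, and Chebyshev's integral inequality gives
$$m\ge\int_0^bk=\int_0^b(1-t/t_0)k\ge\tfrac12\int_0^{t_0}k .$$
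So $k\le\min(a,2m/t)$ on $[0,t_0]$, and $\int_{t_0}^b|k|\le\int_0^{t_0}k\le\min(2m,at_0/2)$. Since $k$ lies above a supporting line at $t_0$, the condition $\int_0^b tk=0$ forces $b\ge3t_0/2$. On $[t_0,b]$ the function $|k|$ is concave, so there
$$|k|\le\frac6b\int_{t_0}^b|k|\le\min(12m/b,\,2a).\qquad\square$$

### 5.2. Proof of Lemma 2

The monotone or convex functions from $[0,1]$ to $[-1,1]$ have $L_2$ entropy at most $C\rho^{-1/r}$ at radius $\rho$. See van der Vaart and Wellner (1996, Theorem 2.7.5) for $r=1$, and Dryanov (2009) or Guntuboyina and Sen (2013) for $r=2$.

Cut the interval at the points $2^im/a$, $i\ge0$. On the $i$th piece, the envelope times the square root of the length is at most $2^{1-i/2}\sqrt{am}$. Cover the restrictions to this piece at radius $2^{-i/4}\rho/2$. The squared radii sum to less than $\rho^2$, and the entropies sum to at most $C(\sqrt{am}/\rho)^{1/r}$. The capacity bound follows from (C3) with $\rho^2=(am)^{p/2}$. $\square$

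### 5.3. Proof of Lemma 3

Let $\Delta(t)=f(t)-f(-t)$ if $r=1$, and $\Delta(t)=f(t)+f(-t)-2f(0)$ if $r=2$. It is nondecreasing on $t\ge0$, and in the second case it is convex with $\Delta(0)=0$. The $\xi_j$ are independent with variance one, and with $h=2^{-j}$,
$$\tfrac16\Delta(h)\sqrt h\le E\xi_j\le\Delta(2h)\sqrt h .$$

Let $j_*=\min\{j\ge2:\Delta(2^{1-j})2^{-j/2}\le z\}$. Then $E\xi_j\le z$ for $j\ge j_*$, and $E\xi_j\ge\frac z6\,2^{(j_*-1-j)/2}$ for $j\le j_*-2$. For integers $i\ge0$ this gives
$$P(\hat\jmath>j_*+i)\le\Phi(-2z)^{i+1},\qquad P(\hat\jmath\le j_*-12-i)\le\sum_{l\ge i}\Phi(-4z2^{l/2}).$$
The tail bound follows for large $z$.

For the upper bound on $w(z)$, put $h=2^{-j_*}$. If $r=1$, use the kernels $-h^{-1}1_{[0,h]}$ and $h^{-1}1_{[-h,0]}$. If $r=2$, use $-u_h$ and $2u_{h/2}-u_h$, where $u_h$ is the uniform density on $[-h,h]$. These are valid, with integrals $\mp1$, norms at most $Ch^{-1/2}$, and biases at most $\Delta(h)\le zh^{-1/2}$ in absolute value. Hence $w(z)\le Czh^{-1/2}$.

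For the lower bound, if $j_*=2$ then adding a constant to $f$ gives $w(z)\ge z$. Otherwise put $H=2^{2-j_*}$ and $a=z/\sqrt{8H}$, so that $\Delta(H)>4a$.

- If $r=1$, then $f$ changes by more than $a$ on $[0,H]$ or on $[-H,0]$. On that side $d_f(f(0)\pm a)\le a\sqrt H\le z$.
- If $r=2$, replace $f$ by its chord over $[-t,t]$, where $\Delta(t)=2a$. This raises $f(0)$ by $a$ and moves $f$ by at most $2a\sqrt{2H}=z$.

In both cases $w(z)\ge a$. $\square$

### 5.4. Proof of Lemma 4

*Step 1: a single piece.* Fix $T$. Let $\mathcal A$ consist of members of $F$ on $[0,T]$, bounded by $O(z)$, whose derivatives of order $r-1$ take values in a common interval of length $V=O(z)$. We claim that
$$\operatorname{Cap}\mathcal A\le\gamma_rV^pT^{1-p}+O(\log z).\tag{5}$$

For $r=1$, $\mathcal A$ lies in a translate of $Q(V/T,T)$, which proves (5).

For $r=2$, add affine functions and split $\mathcal A$ into $O(z)$ classes. By (C3) and (C4) we may thus assume that all members vanish at $0$, share one integer value at $T$, and have slopes in $[0,V']$, where $V'=V+1/T$. Given $h_1,h_2\in\mathcal A$, join $h_1(t)$ on $[0,T]$ to $h_2(-t)$ on $[-T,0]$. Up to a fixed constant, the result differs from $V't^2/(2T)$ by a shifted member of $Q(V'/T,2T)$. Hence $2\operatorname{Cap}\mathcal A\le2\gamma_r(V'/T)^pT$, which gives (5).

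*Step 2: reduction to a core.* Dilate so that $a_++a_-=s$. The domain becomes $[-R,R]$ with $R\le16z^6$, so the endpoints of kernels in one cell still agree up to $o(1)$. Put $\varphi=f/s$ and $q_\pm=k_\pm/s$, and from now on let $a_\pm,m_\pm$ refer to $\varphi$. Then $a_++a_-=1$ and $m_\pm\ge1$, and we must show that
$$\sum_\pm s^{-p}\operatorname{Cap}\mathcal C_\pm/m_\pm\le\gamma_rK_r+o(1).$$

Fix a small $\eta>0$, and call a side *active* if $m\le\eta^{-1/4}$. By Lemma 2, an inactive side contributes at most $Cm^{p/2-1}\le C\eta^{p/4}$. For an active side define the core
$$A=\{t\in J:\ \eta\le|t|\le1/\eta,\ \operatorname{dist}(t,\partial J)\ge\eta\}.$$
The rest of $J$ is covered by four intervals of length $\eta$ and the set $|t|\ge1/\eta$. By (2) and Lemma 2, the restriction of the cell to the complement of $A$ has capacity at most $Cs^p\eta^{p/4}+O(1)$.

*Step 3: capacity of the core.* Let $\nu$ be the restriction of the measure $\varphi^{(r)}$ to the $\eta/2$-neighborhood of the active cores. Inside each half of $J$ we have $\varphi^{(r)}=q^{(r)}$ and $|q|\le12$, so $\nu$ has mass at most $C/\eta$. For $\delta$ much smaller than $\eta$ put
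$$\rho(t)=\delta^{-1}\nu([t-\delta/2,\,t+\delta/2]).$$

Cover $A$ by those intervals of a grid with mesh $T=(1-\eta)\delta$ that meet it, and call their centers $t_i$. Every $h\in\mathcal C$ has $\|h/s-q\|\le D/s=o(1)$. On either side of the $i$th interval, integrate $h^{(r-1)}$ against a smooth probability density supported on the adjacent interval of length $\eta\delta/2$. Since $h^{(r-1)}$ and $q^{(r-1)}$ are monotone, this shows that on the $i$th interval
$$q^{(r-1)}(t_i-\delta/2)-o(1)\le h^{(r-1)}/s\le q^{(r-1)}(t_i+\delta/2)+o(1).$$
So (5) applies with $V=s(\delta\rho(t_i)+o(1))$. Sum over $i$ and average over translations of the grid. With $A^\delta$ the $\delta$-neighborhood of $A$, we get
$$s^{-p}\operatorname{Cap}\mathcal C\le\gamma_r(1-\eta)^{-p}\int_{A^\delta}\rho^p+C\eta^{p/4}+o(1).\tag{6}$$

*Step 4: comparison with a smooth function.* Write $\varphi=\varphi_1+\varphi_2$ with $\varphi_1^{(r)}=\nu$ and $\varphi_2^{(r)}\ge0$. Averaging $\varphi_1$ over centered windows of length $\delta$ turns its $r$th derivative into $\rho$, and moves it by at most $C\sqrt\delta/\eta$. The function $\rho$ is bounded and upper semicontinuous, and $\varphi_2$ is an $L_2$ limit of smooth members of $F$. Hence, with $\zeta=\delta^{1/5}$, there is $\bar\varphi\in C^r[-R,R]$ such that
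$$\bar\varphi^{(r)}>\rho,\qquad\|\bar\varphi-\varphi\|\le\zeta^2 .$$

Let $\bar q_\pm$ be the kernels of $\bar\varphi$ of norm $1-\zeta$, and mark their parameters with bars. On either side put $\beta=\pm(\theta_\pm-\bar\theta_\pm)$. Validity of $q$ and $\bar q$ gives
$$\langle q,\bar q\rangle\ge\langle q,\bar\varphi-\bar\theta\rangle\ge1-\zeta^2-\beta m,\qquad
\langle q,\bar q\rangle\ge\langle\bar q,\varphi-\theta\rangle\ge1-2\zeta+\beta\bar m .$$
Since $\langle q,\bar q\rangle\le1-\zeta$, we obtain $\beta m\ge\zeta(1-\zeta)>0$ and $\beta\bar m\le\zeta$. Consequently
$$\bar a_++\bar a_-\le1,\qquad(1-\zeta)\bar m\le m,\qquad\|q-\bar q\|^2\le3\zeta .$$
The definition of $K_r$, applied to $\bar\varphi/(1-\zeta)$, now yields
$$\sum_\pm\frac1{m_\pm}\int_{\bar J_\pm}\rho^p\le(1-\zeta)^{p-3}K_r.\tag{7}$$

It remains to bound the integral of $\rho^p$ over $A^\delta\setminus\bar J$. On the right half this set lies in $(\bar b,b)$, where $q$ has norm at most $\sqrt{3\zeta}$. Put $\zeta'=\zeta^{1/6}$. Integrating $q^{(r-1)}$ against smooth densities on the two end intervals of length $\zeta'$ gives
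$$q^{(r)}([\bar b+\zeta',\,b-\zeta'])\le C\zeta^{1/2}\zeta'^{\,1/2-r}\le C\zeta^{1/4}.$$
So the set splits into a part of length at most $2\zeta'$ on which $\int\rho\le C/\eta$, and a part of length at most $2/\eta$ on which $\int\rho\le C\zeta^{1/4}$. The left half is the same. By Hölder's inequality the integral of $\rho^p$ tends to zero with $\delta$, uniformly in $f$.

Combine this with (6) and (7). Let $z\to\infty$, then $\delta\to0$, then $\eta\to0$. $\square$

### 5.5. Proof of Proposition 1

We first record a lemma that is also used for Theorem 2. Let $U_+$ and $U_-$ be the nonnegative distances by which an interval extends above and below $f(0)$.

**Lemma 5.** *Let $z$ be large and $0\le\varepsilon\le1$. Suppose that for each $s\in[z-\log z,2z]$ there are $x_\pm(s)>0$ with $x_+(s)+x_-(s)\le(1+\varepsilon)w(s)$ and*
$$P_f\big(U_\pm>(1+y)x_\pm(s)\big)\le\Phi(z-s-y)+z^{-3}e^{-y}\qquad(y\ge0).\tag{8}$$
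*Then the expected length is at most $(1+\varepsilon+Cz^{-3})\Lambda(f)$.*

*Proof.* Let $u_\pm(v)=\inf\{x\ge0:P_f(U_\pm>x)\le v\}$, so that $EU_\pm=\int_0^\infty u_\pm(v)\,dv$. Put $v_0=\Phi(-z)+z^{-3}$. For $v\ge v_0$, substitute $v=\Phi(z-s)+z^{-3}$ and use (8) with $y=0$. Since $u_\pm$ is nonincreasing,
$$\int_{v_0}^\infty(u_++u_-)\le(1+\varepsilon)E\,w\big(\max(z-Z,\,z-\log z)\big)\le(1+\varepsilon)\big(\Lambda(f)+z^{-3}w(z)\big).$$
By (8) with $s=2z$,
$$\int_0^{v_0}u_\pm\le v_0x_\pm(2z)+E(U_\pm-x_\pm(2z))_+\le Cz^{-3}x_\pm(2z).$$
Finally, $w(2z)\le2w(z)\le4\Lambda(f)$. $\square$

Now take the kernels of $f$ with norms $s_i=z-\log z+i/z\le2z$, $i\ge0$. There are $N\le4z^2$ of them. Put $z'=z_{\alpha/N}\le z+(\log N)/z$. Retain $\theta$ if $Y(k)-\theta\int k\le z'\|k\|$ for each of these kernels. This defines an interval in $\mathcal I_\alpha(F)$.

For $s_i\le s<s_i+1/z$ take $x_\pm(s)=(1+\varepsilon)\omega_\pm(s_i)$, with $\varepsilon=Cz^{-2}\log z$. By (2), at distance $(1+y)x_\pm(s)$ from $f(0)$ the corresponding standardized statistic has mean at least
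$$s_i(1+\varepsilon)(1+y)\ge s+z'-z+y .$$
So (8) holds, and Lemma 5 completes the proof. $\square$

### 5.6. Proof of Proposition 2

Positivity is clear. Lemma 2 gives $\Gamma(x)\le Cx$, so $\gamma_r<\infty$.

Let $h$ be smooth, convex and bounded by $B$ on an interval $I$. Then $\int_I\operatorname{dist}(t,\partial I)h''\le CB$, and Hölder's inequality gives $\int_I(h'')^{2/5}\le C(B^2|I|)^{1/5}$. Sum this over the pieces used for Lemma 2. For a kernel of norm one we get $\int_J(f'')^{2/5}\le C(am)^{1/5}\le Cam$. So $K_2<\infty$.

Let $r=1$, take a kernel of norm one, and dilate so that $a=1$. Let $\mu(v)$, $0\le v\le 1$, be the density of the image under $|k|$ of Lebesgue measure on $J$. Then
$$\int v^2\mu=1,\qquad\int v\mu=m,\qquad\int_J(f')^{2/3}=\int\mu^{1/3}.$$
Put $\lambda=\sin^2x_0$, so that $\int_0^1(v-\lambda v^2)^{-1/2}dv=2x_0/\sin x_0$. Hölder's inequality and the bound $(m-\lambda)\lambda^2\le4m^3/27$ give
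$$\int\mu^{1/3}\le(m-\lambda)^{1/3}\Big(\frac{2x_0}{\sin x_0}\Big)^{2/3}\le\frac m3\Big(\frac{4x_0}{\sin^3x_0}\Big)^{2/3}.$$
Applying this on both sides proves the upper bound for $K_1$.

For $\mu=c(v-\lambda v^2)^{-3/2}$ we have $m=2c/\cos x_0$ and $m-\lambda=2cx_0/\sin x_0=m/3$. Both inequalities are then equalities. Truncating this $\mu$ at a large height and renormalizing defines an admissible $f$ to the right of $0$. Extend it so that it is nearly constant on a long interval to the left, which makes $a_-$ arbitrarily small. This gives the value of $K_1$.

The set $Q(1,x)$ is a translate of the nondecreasing functions from $[0,x]$ to $[0,x]$. For $x^3=16$ it contains two points at distance 4. Fano's inequality with error probability $\Phi(-2)$ gives $\Gamma(x)>0.58$, so $\gamma_1>0.23$.

Capacity is at most minimax regret. For a convex body $\mathcal A$ the latter equals $\log\sum_jV_j(\mathcal A/\sqrt{2\pi})$, where the $V_j$ are the intrinsic volumes [Mourtada (2023)]. For the monotone functions from $[0,1]$ to $[0,1]$, $V_j=\pi^{j/2}/(j!\,(j/2)!)$ [Gao and Vitale (2001)]. Apply the regret formula to convex hulls of finite subsets and use the monotonicity of $V_j$. By Stirling's formula,
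$$\Gamma(x)\le\log\sum_{j\ge0}\frac{(x^3/2)^{j/2}}{j!\,(j/2)!}=\big(\tfrac32+o(1)\big)x .\qquad\square$$

### 5.7. Proof of Theorem 1

*A family of functions.* Fix $\varphi\in C^r$ with $\varphi^{(r)}>0$. Let $\theta_\pm,a_\pm,m_\pm,J_\pm$ belong to its kernels of norm one. The origin and the endpoints of $J_\pm$ cut $J_+\cup J_-$ into at most four intervals. Choose a closed interval $I_i$ in the interior of each, and fix a small $\eta>0$. Constants may now depend on these choices.

The kernel of $\varphi$ is a projection, so it is continuous in $\theta$. Its interval $J$ is continuous too. Otherwise a passage to the limit would make $\varphi$ constant ($r=1$) or affine ($r=2$) on some interval. So there are disjoint neighborhoods $N_\pm$ of $\theta_\pm$ on which $J$ contains the $I_i\subset J_\pm$ in its interior and misses the other $I_i$.

Put $D=z^{1/(r+1)}$, and split $I_i$ into $\lceil D\rceil$ intervals of equal length $T$. On each, place a copy of $Q(zc,T)$, where $c$ is $1-\eta$ times the minimum of $\varphi^{(r)}$ there. All these perturbations are bounded by $CzT^r\le CD$. Since $z^pT\to\infty$, their product contains a finite set $\mathcal U_i$ with
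$$\operatorname{Cap}\mathcal U_i=(\gamma_r+o(1))(1-\eta)^pz^p\int_{I_i}(\varphi^{(r)})^p.\tag{9}$$
If $r=2$, replace each $u\in\mathcal U_i$ by $u-\psi_i\int tu$, where $\psi_i$ is smooth, is supported in $I_i$, and has $\int t\psi_i=1$. Now $\int tu=0$, and (9) persists by (C4).

Draw the $u_i$ independently from capacity-attaining priors on the $\mathcal U_i$. Let $\pi$ be the law of $f=z\varphi+\sum u_i$. For large $z$ we have $f\in F$, since the margin $\eta z\varphi^{(r)}$ absorbs the corrections.

Let $\theta\in zN_\pm$, and let $g_0$ and $k_0$ be given by Lemma 1 for $z\varphi$ at $\theta$. Then
$$g=g_0+\sum_{I_i\not\subset J_\pm}u_i,\qquad k=k_0+\sum_{I_i\subset J_\pm}u_i$$
satisfy the conditions of Lemma 1 for $f$. Indeed, membership in $F$ is a local property, the moment conditions are unchanged, and the sign conditions follow from the shape of $f$. In particular, the least favorable function $g$ does not depend on the perturbations inside $J_\pm$.

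*A bound on the power.* Condition on the perturbations outside $J_\pm$, and let $P$ be the mixture of $P_f$ over the others. Under $P_f$, with $d=d_f(\theta)$,
$$\log\frac{dP}{dP_g}=\frac{d^2}2+dZ+G,\qquad G=\log\frac{dP}{dP_f}.$$
The variable $G$ is $CD$-Lipschitz in the noise. By (C1) its mean is $-\Gamma_\pm$, where $\Gamma_\pm=\sum_{I_i\subset J_\pm}\operatorname{Cap}\mathcal U_i$. So $G\le-\Gamma_\pm+D\log z$ except with probability at most $z^{-3}$. Define $z_\pm$ by
$$z_\pm^2/2=z^2/2+\Gamma_\pm-(D+3)\log z .$$
Since $D\log z=o(z^p)$, we have $z_\pm-z\sim\Gamma_\pm/z$.

If in addition $Z\le z_\pm-d$, then $d^2/2+dZ\le z_\pm^2/2$, and hence $dP/dP_g\le z^{-3}e^{z^2/2}$. Any $\mathrm{CI}\in\mathcal I_\alpha(F)$ has $P_g(\theta\notin \mathrm{CI})\le\alpha\le e^{-z^2/2}$. Changing measure and then removing the conditioning, we get
$$\int P_f(\theta\in \mathrm{CI})\,d\pi\ge\int\Phi(z_\pm-d_f(\theta))\,d\pi-2z^{-3}\qquad(\theta\in zN_\pm).\tag{10}$$

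*Integration.* Uniformly in $f$ we have $d_f(\theta)=zd_\varphi(\theta/z)+O(D)$. So $d_f$ traverses $[z-\log z,z+\log z]$ inside $zN_\pm$, and does so where $\theta/z=\theta_\pm+o(1)$. The inequality $d_f(\theta')\ge\langle k,f-\theta'\rangle/\|k\|$ is an equality at $\theta'=\theta$. Therefore $|d_f'|=|\int k|/\|k\|=m_\pm+o(1)$ almost everywhere in this range.

Integrate (10) over $zN_\pm$, and (3) over the remaining $\theta$. This gives
$$\int E_fL(\mathrm{CI})\,d\pi\ge\int\Lambda(f)\,d\pi+(1-o(1))\sum_\pm\frac{\Gamma_\pm}{zm_\pm}.$$
Also $\Lambda(f)\le(1+o(1))z(a_++a_-)$. By Proposition 1 and (9),
$$\liminf_{\alpha\to0}z^{2-p}(\kappa_\alpha-1)\ge\frac{\gamma_r(1-\eta)^p}{a_++a_-}\sum_\pm\frac1{m_\pm}\sum_{I_i\subset J_\pm}\int_{I_i}(\varphi^{(r)})^p .$$
Let the $I_i$ exhaust their intervals, let $\eta\to0$, and take the supremum over $\varphi$. This proves the first assertion.

*Fixed levels.* Take $f_0\equiv0$ and $f_1\equiv1$. The kernels of a constant function on one side are all proportional. Inverting the Neyman–Pearson tests, and retaining $f_i(0)$, therefore gives an interval. So $L^*_\alpha(f_i)=\Lambda(f_i)$, which is bounded for $\alpha\ge\alpha_0$.

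For $\theta\in[\frac13,\frac23]$, let $g_i$ be least favorable for $f_i$. Write $\ell_h=dP_h/dP_0$, and let $A_i=\{\ell_{f_i}\le c_i\ell_{g_i}\}$ be the Neyman–Pearson acceptance region. For $A=\{\theta\in \mathrm{CI}\}$ we have $P_{g_i}(A)\ge P_{g_i}(A_i)$. Hence
$$\sum_i\{P_{f_i}(A)-P_{f_i}(A_i)\}\ge\sum_i\int_{A\triangle A_i}|\ell_{f_i}-c_i\ell_{g_i}|\,dP_0\ge\int_{A_0\triangle A_1}\min_i|\ell_{f_i}-c_i\ell_{g_i}|\,dP_0 .$$
The half-spaces $A_0$ and $A_1$ differ, because their kernels have integrals of opposite signs. So the last integral is positive. By Fatou's lemma it is lower semicontinuous in $(\alpha,\theta)$, and hence bounded away from zero on $[\alpha_0,\frac12]\times[\frac13,\frac23]$. Integrating over $\theta$ and using (3) elsewhere proves the second assertion. $\square$

### 5.8. Proof of Theorem 2

*The trimmed kernels.* Let $k$ and $k'$ lie in one group, and let $g,\theta,m$ belong to $k$. We claim that $k'^\circ$ is valid and that
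$$\langle k'^\circ,g-\theta\rangle=0,\qquad\|k'^\circ-k'\|\le1,\qquad\Big|\int k'^\circ-\int k\Big|\le z^{-3}m.\tag{11}$$

In case (b) no half is deleted, since (2) gives $b,b'\ge cz^{-6}$. In the other cases each half is valid by itself. So trimming preserves validity and the moment conditions. It also moves the support inside the rounded endpoints, and hence inside the interval $J$ of $k$. This gives the first relation in (11).

The total variation of $k'$ is at most $Cz^4$, so $\int|k'^\circ-k'|\le Cz^{-6}$. The other two relations follow, because $|k'|\le Cz^4$ and $m\ge z^{-2}/4$.

On a given group, trimming is a linear contraction. Hence $\operatorname{Cap}\mathcal B\le\operatorname{Cap}\mathcal C$ for every cell.

*Coverage.* If $|\hat\jmath-j_*|\le12$, the sum in (4) at $\theta=f(0)$ is at most
$$169\sum_j(1+|j-j_*|)^{-2}M_j(f(0)),$$
whose mean is less than $400$. By Markov's inequality and Lemma 3, the noncoverage probability is at most $\alpha/2+\alpha^2\le\alpha$.

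*Localization.* Let $j=\max(1,\,j_*-\lceil4\log_2z\rceil)$ and $B=2^{-j}$. Let $\tilde\omega_\pm$ be the moduli for the problem restricted to $[-B,B]$. We claim that
$$\tilde\omega_\pm(s)\le\omega_\pm(s)+4sB^{-1/2}.\tag{12}$$

Take the kernel $k=f-g$ of norm $s$ on the given side. If $J\subset[-B,B]$, then $k$ is also the kernel of the restricted problem, and the moduli agree. Otherwise, according to case (a), (b) or (c), and up to reflection and sign, take
$$h=B^{-1}1_{[0,B]},\qquad h=B^{-1}1_{[-B/2,B/2]},\qquad\text{or}\qquad h=B^{-1}(4-6t/B)1_{[0,B]}.$$
This gives a valid $h$ with $\int h=\mp1$, $\|h\|\le2B^{-1/2}$ and $\langle h,g-\theta\rangle=0$. If $\tilde g\in F$ is within $s$ of $f$ on $[-B,B]$, then
$$(\tilde g(0)-\theta)\int h\ge\langle h,\tilde g-g\rangle\ge-4sB^{-1/2}.$$
This proves (12).

By Lemma 3, $w(z)\sqrt B\le Cz^3$. Also $w(z)\sqrt B\ge cz^3$ unless $j=1$, in which case nothing has been restricted. So for $s\in[z/2,2z]$,
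$$\tilde\omega_+(s)+\tilde\omega_-(s)\le(1+Cz^{-2})w(s),\qquad\tilde\omega_\pm(s)\sqrt B\le z^4.\tag{13}$$
Dilate $[-B,B]$ to $[-1,1]$, and measure all lengths in the new units. The kernels of the restricted problem with these norms belong to $\mathcal O$, and $M_j$ becomes the mixture under $\Pi$.

*Exclusion of false values.* Fix a side and $s\in[z-\log z,2z]$. Let $k$ be the restricted kernel of norm $s$, with parameters $\theta,a,m$, cell $\mathcal C$ and net $\mathcal B$. By (11), $\langle h,f-\theta\rangle=\langle h,k\rangle$ for all $h\in\mathcal B$. With $Z=W(k)/s$, it follows that
$$\log\int e_h(\theta)\,d\pi_{\mathcal B}=\frac{s^2}2+sZ+G,\qquad G=\log\int e^{W(h-k)-\|h-k\|^2/2}\,d\pi_{\mathcal B}(h).$$

The variable $G$ is $2D$-Lipschitz in the noise. Choose $h_0\in\mathcal B$ with $\|h_0-k\|\le2$. Then $\|h-k\|^2\le\|h-h_0\|^2+CD$ on $\mathcal B$, so (C1) gives
$$EG\ge-\mathrm{KL}(P_{h_0}\|P_{\pi_{\mathcal B}})-CD\ge-\operatorname{Cap}\mathcal C-CD .$$

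For a large absolute constant $C_0$ put
$$x=a+\frac{\operatorname{Cap}\mathcal C+C_0D\log z}{m}.$$
Let $y\ge0$ and $Z_0=\max(z-s,-\log z)$. By Gaussian concentration and Lemma 3, outside an event of probability at most $\Phi(z-s-y)+z^{-3}e^{-y}$ we have
$$Z\ge Z_0-y,\qquad G\ge EG-2D(\log z+y),\qquad2\log(1+|j-\hat\jmath|)\le\log z+y .$$
Since $s+Z_0\ge z$ and $|Z_0|\le\log z$, the first of these implies
$$s^2/2+sZ\ge z^2/2-\log^2z-2zy .$$

By (11), moving $\theta$ away from $f(0)$ increases each $\log e_h$, $h\in\mathcal B$, at rate at least $(1-z^{-3})m$. The cell has weight at least $z^{-C}e^{-CD}$ under $\Pi$, and $z^{-3}\operatorname{Cap}\mathcal C\le1$ by Lemma 2. Thus at every point on this side whose distance from $f(0)$ is at least $(1+y)x$, the logarithm of the sum in (4) is at least
$$\frac{z^2}2+\Big(\frac{C_0}2-C\Big)D\log z-\log^2z+y\Big(\frac{am}2-2D-2z-1\Big).$$
The coefficient of $y$ is positive because $am\ge z^2/4$. Since $D\ge cz^{1/3}$, the whole expression exceeds $z^2/2+2\log z\ge\log(800/\alpha)$. All these points are therefore excluded, which proves (8).

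*Expected length.* We have $D\log z/(am)\le Cz^{1/(r+1)-2}\log z=o(z^{p-2})$. Lemma 4 and (13) therefore give
$$x_+(s)+x_-(s)\le\big\{1+(\gamma_rK_r+o(1))z^{p-2}\big\}w(s),$$
uniformly in $f$ and in $s\in[z-\log z,2z]$. Lemma 5 completes the proof. $\square$

### 5.9. Proof of Corollary 1

Theorems 1 and 2 give (1). Since $z^2\sim2\log(1/\alpha)$, they also give the two-sided bound for $\alpha\le\alpha_0$, where $\alpha_0$ is a small absolute constant.

For $\alpha_0\le\alpha\le1/2$, the lower bound is the second part of Theorem 1. For the upper bound use the interval of level $1-\alpha_0$. By concavity of $w$ its expected length is at most $Cw(1)$, whereas $L^*_\alpha(f)\ge\Phi(-1)w(1)$. $\square$
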